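# Scheduling Distributed Clusters with Replicated Data: Exact Approximation Thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

A job in a distributed data system consists of many tasks, and each task must run where its input is stored. We study the minimization of total weighted job completion time when inputs are replicated, so that every task has its own set of eligible machines. This problem contains concurrent open shop and concurrent cluster scheduling, and it is a case of order scheduling on unrelated machines. The best bounds known for it were a $27/2$-approximation and NP-hardness of every ratio below 2.

We determine its approximability exactly. The threshold is $3$ for identical machines, and $1/(1-\ln 2)\approx 3.259$ for machines with different speeds. In both cases we give a deterministic polynomial-time algorithm that comes within $\varepsilon$ of the threshold, and we prove that beating the threshold by $\varepsilon$ is NP-hard. For order scheduling on unrelated machines with release times, we lower the approximation ratio from $27/2$ to $6.41$ and raise the hardness bound from $2$ to $1/(1-\ln 2)$.

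## 1 Introduction

When a dataset is spread over several data centers, a job that reads it is broken into tasks that run next to their inputs. The job is finished only when its last task is. Hung, Golubchik and Yu [6] posed the resulting coordination problem. Murray, Khuller and Chao [12] formalized it as *concurrent cluster scheduling* and gave approximation algorithms for it.

In their model each task is tied to one cluster. Storage systems, however, usually keep several copies of each block of data. The scheduler must then choose a cluster for every task as well as an order for the jobs [16]. This leads to the following question.

*How well can jobs be scheduled in polynomial time when every task may run on any machine that holds a copy of its data?*

Two classical obstacles meet here. Ordering the jobs costs a factor of 2, because the problem contains concurrent open shop [14]. Assigning the tasks costs a factor of 2 in the standard linear programming approach to makespan [8]. It was not known whether these losses must accumulate. We show that they do, and we find the exact amount for identical machines and for uniform machines.

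### 1.1 Formal Problem Statement

**Definition 1 (Replicated Cluster Scheduling).**

- There is a set $N$ of jobs. Job $j$ has a weight $w_j\ge 0$ and a nonempty set $T_j$ of tasks. The sets $T_j$ are disjoint, and their union is $T$.
- There is a set $M$ of machines. Task $t$ has a nonempty set $M_t\subseteq M$ of *eligible* machines.
- On machine $i\in M_t$, task $t$ takes time $p_{ti}>0$ and cannot start before its release time $r_{ti}\ge 0$.
- Every task runs without interruption on one eligible machine, and a machine runs one task at a time. Tasks of the same job may run concurrently.
- The completion time $C_j$ of job $j$ is the time at which its last task ends. The objective is to minimize $\sum_j w_jC_j$, and $OPT$ denotes the minimum.

The machines are *identical* if $p_{ti}=p_t$, *uniform* if $p_{ti}=p_t/v_i$ for speeds $v_i>0$, and *unrelated* in general. We call $p_t$ the *size* of $t$. We write $RC_P$, $RC_Q$ and $RC_R$ for these three environments. Thus $RC_Q||\sum w_jC_j$ has uniform machines and zero release times, while $RC_Q|r|\sum w_jC_j$ allows arbitrary release times.

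In the motivating application, $M_t$ is the union of the clusters that store the input of $t$. Concurrent cluster scheduling is the case of $RC_Q$ in which the machines are partitioned into clusters and every $M_t$ is a single cluster. The environments $RC_P$ and $RC_Q$ are also known as restricted assignment and restricted related machines. The problem $RC_R$ is order scheduling on unrelated machines [2].

#### 1.1.1 Example Problem Instances

Two examples underlie our lower bounds.

**A long replicated task.** Take $K$ identical machines. Each holds short tasks of total length $s$ that can run nowhere else. Add one task of length $b$ that is eligible on all $K$ machines. On average this task adds only $b/K$ to a machine. In every schedule, however, some machine works until time $s+b$.

**A slow replica.** Now let a task be short on a fast machine, and let it also be eligible on $K$ slow machines, where it takes time $b$. If the slow machines have work of their own, the task is in the situation of the first example. It may therefore be forced to stay on the fast machine. Many such tasks fill the fast machine, which can then serve as the slow machine in the next round of the same construction.

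### 1.2 Related Work

Concurrent open shop has a 2-approximation (see [11]). Bansal and Khot [1] showed that this is optimal under the Unique Games Conjecture. Sachdeva and Saket [14] showed it assuming only $\mathrm P\ne\mathrm{NP}$. Both proofs start from hypergraph problems whose yes-instances have extra structure, and we follow that strategy.

For concurrent cluster scheduling, Murray, Khuller and Chao [12] obtained ratio $2+R$, or $3+R$ with release times. Here $R$ is the largest ratio of maximum to average speed within a cluster. They obtained ratio 2 when machines are identical, release times are zero, and the tasks of a job at each cluster have equal size.

Correa, Skutella and Verschae [2] gave a $27/2$-approximation for $RC_R|r|\sum w_jC_j$. Lindermayr, Liu and Megow [9] improved this to $10.874$ for uniform machines without eligibility constraints. They also gave a $(2+\varepsilon)$-approximation on unrelated machines when tasks may be preempted and migrated. For the problems of Definition 1, we know of no earlier ratio below $27/2$ and no earlier hardness bound above 2.

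Our algorithms combine three known tools:

- an interval-indexed linear program, in the style of [5, 2];
- deadlines taken from a random quantile of the fractional solution, as in [13, 7];
- the unsplittable flow rounding of Dinitz, Garg and Goemans [3], whose connection with prefix loads on machines is described by Liu and Reis [10].

Our reductions start from a theorem of Guruswami and Lee [4].

### 1.3 Paper Outline & Results

Put
$$\rho_1=\frac1{1-\ln2}=3.2588\ldots,\qquad \rho_2=\frac4{2-\ln3}=4.4376\ldots$$
The table summarizes our results. Throughout, $\varepsilon>0$ is an arbitrary constant.

| Problem | Approximation ratio | NP-hard ratio |
|---|---|---|
| Identical machines, no release times | $3+\varepsilon$ | $3-\varepsilon$ |
| Uniform machines, no release times | $\rho_1+\varepsilon$ | $\rho_1-\varepsilon$ |
| Uniform machines, release times | $\rho_2+\varepsilon$ | $\rho_1-\varepsilon$ |
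| Unrelated machines, release times | $\rho_2/\ln 2+\varepsilon$, where $\rho_2/\ln 2<6.41$ | $\rho_1-\varepsilon$ |

The first two rows are tight and are the main result. The last two rows leave a gap. All algorithms are deterministic, and all lower bounds hold with unit weights and zero release times.

The upper bounds apply in particular to concurrent cluster scheduling, where they replace $2+R$ and $3+R$ by constants that do not depend on the speeds. The lower bound of 3 holds even when all tasks of a job have the same size. Without replication, that case has a 2-approximation [12]. So replication makes the problem strictly harder to approximate, and different speeds make it strictly harder again.

Section 2 introduces the linear program. Section 3 shows how to turn a fractional assignment into a schedule. Section 4 gives the algorithms, and Section 5 gives the reductions. Section 6 lists the questions that remain open.

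## 2 The Core Linear Program

### 2.1 Statement of the LP

Scale time so that every $p_{ti}\ge 1$. Some optimal schedule ends by time $\max_{t,i}r_{ti}+\sum_t\max_i p_{ti}$. Fix a rational $\varepsilon>0$, and let $\tau_h=(1+\varepsilon)^h$ for $h=0,\dots,H$, where $\tau_H$ is the first power to reach this horizon.

The variable $y_{jh}\ge0$ indicates that the completion time of job $j$ rounds up to $\tau_h$. The variable $z_{tih}\ge 0$ indicates that task $t$ runs on machine $i$ and that its completion time rounds up to $\tau_h$. We fix $z_{tih}=0$ unless $i\in M_t$ and $r_{ti}+p_{ti}\le\tau_h$.

$$
\begin{aligned}
\text{(LP)}\quad\min\ &\sum_{j}w_j\sum_h\tau_h\,y_{jh}\\
\text{s.t.}\quad (A)\quad&\sum_h y_{jh}=1,\qquad \sum_{i,h}z_{tih}=1 &&\forall j\in N,\ t\in T\\
(B)\quad&\sum_{h'\le h}y_{jh'}\le\sum_i\sum_{h'\le h}z_{tih'} &&\forall j\in N,\ t\in T_j,\ h\\
(C)\quad&\sum_t\sum_{h'\le h}p_{ti}\,z_{tih'}\le\tau_h &&\forall i\in M,\ h
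\end{aligned}
$$

### 2.2 Validity and Complexity

**Lemma 2.** The LP can be solved in polynomial time, and its optimal value $LP^\star$ is at most $(1+\varepsilon)OPT$.

*Proof.* The LP has polynomial size because $H$ is logarithmic in the horizon. Take an optimal schedule and set the variables according to their stated meaning. Constraint $(A)$ is immediate. Constraint $(B)$ holds because a job ends no earlier than its tasks. Constraint $(C)$ holds because the tasks it counts run on machine $i$ within $[0,\tau_h]$. Every completion time is at least $\tau_0=1$, so rounding increases it by a factor of at most $1+\varepsilon$. ∎

Fix an optimal solution of the LP. For real $s\ge0$ define the non-decreasing functions
$$Y_j(s)=\sum_{h:\tau_h\le s}y_{jh},\qquad Z_{ti}(s)=\sum_{h:\tau_h\le s}z_{tih}.$$
We use only the following three properties.

- **(P1)** $\sum_i Z_{ti}(s)\ge Y_j(s)$ for every $t\in T_j$.
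- **(P2)** $\sum_t p_{ti}Z_{ti}(s)\le s$ for every machine $i$.
- **(P3)** If $Z_{ti}(s)>0$, then $i\in M_t$ and $r_{ti}+p_{ti}\le s$.

### 2.3 Choosing a Quantile

The function $Y_j$ is a distribution function. Write $\bar C_j=\sum_h\tau_hy_{jh}$ for its mean, and $q_j(\theta)=\min\{s:Y_j(s)\ge\theta\}$ for its quantile at $\theta\in(0,1]$. Then
$$\bar C_j=\int_0^\infty(1-Y_j(s))\,ds=\int_0^1q_j(\theta)\,d\theta,\qquad LP^\star=\sum_jw_j\bar C_j .$$

**Lemma 3.** For $c\in\{1,2\}$, we can find in polynomial time a value $\theta\in(0,1]$ such that
$$\Big(\frac1\theta+c\Big)\sum_jw_jq_j(\theta)\le\rho_c\,LP^\star .$$

*Proof.* We have
$$\int_0^1\frac{\theta}{1+c\theta}\,d\theta=\frac{c-\ln(1+c)}{c^2}=\frac1{\rho_c}.$$
So $\rho_c\theta/(1+c\theta)$ is a probability density on $(0,1]$. Under this density, the expectation of $(1/\theta+c)\,q_j(\theta)$ is $\rho_c\int_0^1q_j(\theta)\,d\theta=\rho_c\bar C_j$. Hence a suitable $\theta$ exists.

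Sort the numbers $Y_j(\tau_h)$ together with 0. Every $q_j$ is constant on each interval $(a,b]$ between consecutive numbers, while $1/\theta+c$ is decreasing. It therefore suffices to try the positive values $Y_j(\tau_h)$. ∎

## 3 List Scheduling from Fractional Assignments

A *fractional assignment* is a non-negative matrix $x$ with $\sum_ix_{ti}\ge1$ for every task $t$. Classical rounding [8] overloads each machine by at most one task. We need this guarantee for all prefixes of an ordering at once.

The next lemma is a special case of the rounding of Dinitz, Garg and Goemans [3]. We include their alternating-cycle argument, adapted to this case, because we need the error in a prefix to depend only on the tasks of that prefix.

**Lemma 4 (Prefix Rounding).** Let the tasks be linearly ordered and have sizes $p_t>0$, and let $x$ be a fractional assignment. In polynomial time we can assign each task $t$ to a machine $a(t)$ with $x_{t,a(t)}>0$ so that, for every machine $i$ and every prefix $P$ of the order,
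$$\sum_{t\in P:\,a(t)=i}p_t\ \le\ \sum_{t\in P}p_tx_{ti}+\max\{p_t:t\in P,\ x_{ti}>0\}.$$
The maximum of the empty set is taken to be 0.

*Proof.* Scale down the entries of each task so that $\sum_ix_{ti}=1$, and put $f_{ti}=p_tx_{ti}$. We modify $f$ while preserving $f\ge 0$ and $\sum_if_{ti}=p_t$. Call $t$ *split* if $f_{ti}>0$ for at least two machines, and in that case call $t$ *live* on each of those machines. While a split task exists, apply one of the following steps.

*Step (a).* If some machine $i$ has exactly one live task $t$, move all of $t$ to $i$.

*Step (b).* Otherwise, every machine with a live task has at least two. For $t$ live on $i$, let $\pi_i(t)$ be the preceding live task on $i$. If $t$ is the first live task on $i$, let $\pi_i(t)$ be the second. The *exchange* $(t,i)$ adds $\delta$ to $f_{ti}$ and subtracts $\delta$ from $f_{\pi_i(t),i}$.

Start with a task $t_1$ that is live on a machine $i_1$. Given $(t_\ell,i_\ell)$, set $t_{\ell+1}=\pi_{i_\ell}(t_\ell)$, and choose a machine $i_{\ell+1}\ne i_\ell$ on which $t_{\ell+1}$ is live. Stop at the first repeated task, say $t_{\beta+1}=t_\alpha$. Since $\pi_i(t)\neq t$, we have $\alpha<\beta$.

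Perform the exchanges $(t_\alpha,i_\alpha),\dots,(t_\beta,i_\beta)$ simultaneously with a common $\delta$. Each of the distinct tasks $t_\alpha,\dots,t_\beta$ gains $\delta$ once and loses $\delta$ once. Task $t_\beta$ loses on $i_{\beta-1}$ and gains on $i_\beta\neq i_{\beta-1}$, so some entry strictly decreases. Take the largest $\delta$ that keeps $f\ge0$.

Each step turns a positive entry into zero, and zero entries stay zero. All entries remain multiples of their initial common denominator's reciprocal. So the process runs in polynomial time and ends with an assignment inside the support of $x$.

Now fix $i$ and $P$, and consider the load $\sum_{t\in P}f_{ti}$. Suppose that $P$ contains at least two tasks live on $i$. Then step (a) does not move a task to $i$. Moreover, every exchange $(t,i)$ with $t\in P$ has $\pi_i(t)\in P$. So the load does not increase.

Consider the first moment at which $P$ contains at most one task live on $i$. From then on, the entry of that task is the only term of the load that can change. It grows by at most the size of the task. ∎

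**List-Prefix.** Given a fractional assignment $x$ and a key $d_t$ for each task, order the tasks by non-decreasing key and assign them by Lemma 4. Each machine then runs its tasks in this order, starting each one as early as possible.

**Lemma 5.** Suppose the machines are uniform and $x$ is supported on eligible pairs. Let List-Prefix assign task $t$ to machine $i$, and let $P$ be the set of tasks $t'$, up to and including $t$ in the order, that have $x_{t'i}>0$. Then $t$ ends by time
$$\max_{t'\in P}r_{t'i}+\sum_{t'\in P}p_{t'i}x_{t'i}+\max_{t'\in P}p_{t'i}.$$

*Proof.* After the time given by the first term, machine $i$ is never idle until $t$ ends. The work it must do is bounded by the inequality of Lemma 4, divided by $v_i$. ∎

## 4 LP-based Algorithms

### 4.1 Uniform Machines

**Algorithm RC-Quantile.** Solve the LP. Choose $\theta$ by Lemma 3, with $c=1$ if all release times are zero and $c=2$ otherwise. For $t\in T_j$, set
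$$d_t=q_j(\theta),\qquad x_{ti}=Z_{ti}(d_t)/\theta .$$
Run List-Prefix.

**Theorem 6.** RC-Quantile is a $(1+\varepsilon)\rho_1$-approximation for $RC_Q||\sum w_jC_j$, and a $(1+\varepsilon)\rho_2$-approximation for $RC_Q|r|\sum w_jC_j$.

*Proof.* By (P1), $\sum_ix_{ti}\ge Y_j(q_j(\theta))/\theta\ge1$. So $x$ is a fractional assignment.

Let $t$, $i$ and $P$ be as in Lemma 5. Every $t'\in P$ has $d_{t'}\le d_t$, so (P2) gives
$$\sum_{t'\in P}p_{t'i}x_{t'i}\le\frac1\theta\sum_{t'}p_{t'i}Z_{t'i}(d_t)\le\frac{d_t}{\theta}.$$
By (P3), both $p_{t'i}$ and $r_{t'i}$ are at most $d_t$ for every $t'\in P$. Lemma 5 now shows that $t$ ends by time $(1/\theta+c)\,d_t$.

Thus $C_j\le(1/\theta+c)\,q_j(\theta)$ for every job $j$. Lemmas 2 and 3 complete the proof. ∎

### 4.2 Identical Machines

On identical machines, a task's processing time is at most the mean $\bar C_j$ of its job, wherever the task runs. This lets us average over all quantiles before rounding.

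**Algorithm RC-Mean.** Solve the LP. For $t\in T_j$, set
$$d_t=2\bar C_j,\qquad x_{ti}=\frac2{d_t}\int_0^{d_t}Z_{ti}(s)\,ds .$$
Run List-Prefix.

**Theorem 7.** For $RC_P||\sum w_jC_j$, RC-Mean completes every job $j$ by time $3\bar C_j$. It is therefore a $3(1+\varepsilon)$-approximation.

*Proof.* For $t\in T_j$, property (P1) gives
$$\sum_ix_{ti}\ge\frac2{d_t}\int_0^{d_t}Y_j(s)\,ds\ge\frac2{d_t}\,(d_t-\bar C_j)=1 .$$
If $Y_j(s)>0$, then (P1) and (P3) imply $p_t\le s$. Hence $p_t\le\bar C_j=d_t/2$.

Let $t$, $i$ and $P$ be as in Lemma 5. Since $Z_{t'i}$ is non-decreasing, its average over $[0,d]$ is non-decreasing in $d$. Using $d_{t'}\le d_t$ and (P2), we get
$$\sum_{t'\in P}p_{t'}x_{t'i}\le\frac2{d_t}\int_0^{d_t}\sum_{t'}p_{t'}Z_{t'i}(s)\,ds\le\frac2{d_t}\int_0^{d_t}s\,ds=d_t .$$
Also $p_{t'}\le d_{t'}/2\le d_t/2$ for every $t'\in P$. By Lemma 5, task $t$ ends by time $3d_t/2=3\bar C_j$. ∎

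### 4.3 Unrelated Machines

The exchanges in Lemma 4 need each task to have one size on all machines. For unrelated machines we group the deadlines into phases and round each phase separately.

We use the following result [8, 15]. Given a fractional assignment $x$, one can find in polynomial time an assignment inside its support in which every machine $i$ has load at most
$$\sum_tp_{ti}x_{ti}+\max\{p_{ti}:x_{ti}>0\}.\tag{1}$$

**Algorithm RC-Phase.** Solve the LP, and choose $\theta$ by Lemma 3 with $c=2$. For $\gamma>0$, let $b_\ell=\gamma2^\ell$ for $\ell\in\mathbb Z$, and let $\hat d_j$ be the least $b_\ell$ that is at least $q_j(\theta)$. Among the values $\gamma\in\{q_j(\theta):j\in N\}$, choose one that minimizes $\sum_jw_j\hat d_j$.

Phase $\ell$ consists of the tasks of the jobs with $\hat d_j=b_\ell$. For these tasks set $x_{ti}=Z_{ti}(b_\ell)/\theta$, and round the phase using (1). Each machine runs its tasks phase by phase, as early as possible.

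**Theorem 8.** RC-Phase is a $(1+\varepsilon)\rho_2/\ln2$-approximation for $RC_R|r|\sum w_jC_j$.

*Proof.* By (P1), $x$ is a fractional assignment. Let $W_{i\ell}$ be the fractional load of phase $\ell$ on machine $i$. By (P2), $\sum_{\ell'\le\ell}W_{i\ell'}\le b_\ell/\theta$. By (P3) and (1), the tasks of phase $\ell$ assigned to $i$ are released by time $b_\ell$ and have total length at most $W_{i\ell}+b_\ell$.

Define $F_{i\ell}=2b_\ell+\sum_{\ell'\le\ell}W_{i\ell'}$. Then
$$F_{i,\ell-1}\ge b_\ell\qquad\text{and}\qquad F_{i\ell}-F_{i,\ell-1}=W_{i\ell}+b_\ell .$$
So phase $\ell$ fits into the interval $[F_{i,\ell-1},F_{i\ell}]$ on machine $i$. It follows that $C_j\le(2+1/\theta)\,\hat d_j$.

If $\log_2\gamma$ were uniform in $[0,1)$, the expectation of $\hat d_j/q_j(\theta)$ would be $\int_0^12^s\,ds=1/\ln2$. Any $\gamma$ can be decreased until some $q_j(\theta)$ lies on the grid $\{b_\ell\}$, and this increases no $\hat d_j$. Our choice of $\gamma$ therefore satisfies
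$$\sum_jw_j\hat d_j\le\frac1{\ln 2}\sum_jw_jq_j(\theta).$$
Lemmas 2 and 3 complete the proof. ∎

## 5 Reductions Giving Matching Lower Bounds

In our hard instances, a good schedule spreads the job completion times according to a prescribed distribution. It also sacrifices a small fraction of the jobs, so that their machines can host long tasks. If the underlying hypergraph is a no-instance, no schedule can do both.

### 5.1 A Hard Problem on Arrays

We start from the main theorem of Guruswami and Lee.

**Theorem 9 ([4]).** Fix integers $Q,k\ge2$ and a real $\eta>0$. Given a $Qk$-uniform hypergraph $(V,E)$, it is NP-hard to distinguish the following cases.

- **Yes:** $V$ can be colored with $k$ colors so that every hyperedge has at least $Q-1$ vertices of each color.
- **No:** Every set of at least $\eta|V|$ vertices contains a hyperedge.

From now on let $K=k^2$. We consider $K\times K$ arrays with entries from a set $U$, where repeated entries are allowed. A *labeling* is a map $\lambda:U\to\{1,\dots,k\}\cup\{\infty\}$. For $c\in\{1,\dots,k\}$, put
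$$\theta_c=\min\{1,(c+1)/k\}.$$

A row of an array is *late* if all its entries have label $\infty$. It is *balanced* if none of its entries has label $\infty$ and, for every $c$, at most $\theta_cK$ of its entries have label at most $c$. A labeling is *good* for a list of arrays if every row is late or balanced, and every array has a late row.

**Lemma 10.** Fix $k\ge2$ and $\eta>0$. Given a set $U$ and a list of $K\times K$ arrays over $U$, it is NP-hard to distinguish the following cases.

- **Yes:** There is a distribution over good labelings under which every element of $U$ receives each label, including $\infty$, with probability at most $1/k$.
- **No:** Every set of at least $\eta|U|$ elements contains all entries of some array.

*Proof.* Apply Theorem 9 with $Q=k$ and with $\eta/2$ in place of $\eta$. Write every hyperedge as a $K$-tuple, and let $U=V\times V$. For every choice of hyperedges $e,f_1,\dots,f_K$, create the array whose entry in row $\alpha$ and column $\beta$ is $(e(\alpha),f_\alpha(\beta))$. There are $|E|^{K+1}$ arrays, which is polynomially many.

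*Yes case.* Permute the colors of the promised coloring uniformly at random, and call the result $\chi$. Define
$$\lambda(u,u')=\begin{cases}\infty&\text{if }\chi(u)=k,\\ \chi(u')&\text{otherwise.}\end{cases}$$
Each label has probability at most $1/k$. Row $\alpha$ is late when $\chi(e(\alpha))=k$, and every hyperedge $e$ has a vertex of this color.

In any other row, the labels are the colors of $f_\alpha$. The number of these that are at most $c$ is at most
$$k^2-(k-c)(k-1)\le(c+1)k .$$
It is also at most $K$, so the row is balanced.

*No case.* Let $S\subseteq U$ have at least $\eta|U|$ elements. Call $u$ *rich* if the set $S_u=\{u':(u,u')\in S\}$ has at least $\eta|V|/2$ elements. At least $\eta|V|/2$ vertices are rich, since otherwise $|S|<\eta|V|^2$. So the rich vertices contain a hyperedge $e$, and each set $S_{e(\alpha)}$ contains a hyperedge $f_\alpha$. All entries of the corresponding array lie in $S$. ∎

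In the reductions below, all jobs have weight 1. A job that receives no task is regarded as complete at time 0, and it can be deleted without changing the objective.

### 5.2 Identical Machines

**Theorem 11.** For every $\varepsilon>0$, it is NP-hard to approximate $RC_P||\sum C_j$ within $3-\varepsilon$. This holds even if all tasks of each job have the same size.

*Proof.* Fix a positive integer $n$, and take an instance of Lemma 10. There are two kinds of jobs.

- For each $s\in\{1,\dots,2n\}$, there is a family $\mathcal S_s=\{(s,a):a\in U\}$.
- For each $b\in\{1,\dots,n\}$, there is a family $\mathcal B_b$ of $|U|$ jobs.

For every $s$, every $b$, every job $j\in\mathcal B_b$ and every array $A$, we build a *gadget* $(s,j,A)$. It has $K$ new machines, one for each row of $A$, and the following tasks.

- For each entry $a$ of a row, job $(s,a)$ gets a task of size $s/K$ that is eligible only on the machine of that row.
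- Job $j$ gets one *long* task of size $b$ that is eligible on all $K$ machines.

*Yes case.* Draw a good labeling. In each gadget, run the long task first on the machine of a late row. Run all other tasks in non-decreasing order of label.

Every job of $\mathcal B_b$ ends at time $b$. If $\lambda(a)=c<\infty$, then $a$ appears only in balanced rows, whose machines get no long task. So job $(s,a)$ ends by time $\theta_cs$. If $\lambda(a)=\infty$, it ends by time $s+n\le3n$. The expected completion time of $(s,a)$ is therefore at most
$$\frac1k\sum_{c=1}^k\frac{(c+1)s}{k}+\frac{3n}k\le\frac s2+\frac{6n}k .$$
Summing over all jobs gives
$$\frac{OPT}{|U|}\le\frac{n(2n+1)}2+\frac{12n^2}k+\frac{n(n+1)}2=\frac{3n^2+2n}2+\frac{12n^2}k.\tag{2}$$

*No case.* Fix any schedule. Let $D_s$ be the first time by which at least $\eta|U|$ jobs of $\mathcal S_s$ are complete. Let $D'_b$ be the smallest completion time in $\mathcal B_b$, attained by job $j_b$. We claim that for all $s$ and $b$,
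$$D_s\ge s,\qquad D'_b\ge b,\qquad\max\{D_s,D'_b\}\ge s+b.\tag{3}$$

To see this, note that the jobs of $\mathcal S_s$ that are complete by time $D_s$ include all entries of some array $A$. In gadget $(s,j_b,A)$, every machine finishes the tasks of its row by time $D_s$, and these tasks have total size $s$. The long task has size $b$ and ends by time $D'_b$. The machine that runs it has total load $s+b$. This proves (3).

Now sort the $3n$ numbers $D_s$ and $D'_b$. Suppose the $r$ smallest consist of $\alpha$ numbers of the first kind and $r-\alpha$ of the second. If both kinds occur, these include some $D_s$ with $s\ge\alpha$ and some $D'_b$ with $b\ge r-\alpha$. If only one kind occurs, they include a number with index at least $r$. In either case, (3) shows that the $r$-th smallest number is at least $r$.

Fewer than $\eta|U|$ jobs of $\mathcal S_s$ end strictly before $D_s$, and no job of $\mathcal B_b$ ends strictly before $D'_b$. Hence
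$$\frac{OPT}{|U|}\ge(1-\eta)\Big(\sum_sD_s+\sum_bD'_b\Big)\ge(1-\eta)\,\frac{3n(3n+1)}2.\tag{4}$$

The ratio of (4) to (2) exceeds $3-\varepsilon$ when the constants $n$, $k$ and $1/\eta$ are large enough. ∎

### 5.3 Uniform Machines

Define $\varphi(\theta)=\theta/(1+\theta)$. If a job has quantile function $q_j=\varphi$, then the bound $(1/\theta+1)\,q_j(\theta)$ of Theorem 6 equals 1 for every $\theta$, while the job's mean is $\int_0^1\varphi=1-\ln2$. We construct instances whose good schedules essentially follow this distribution. To do so, we iterate the second example of Section 1.1.1.

**Theorem 12.** For every $\varepsilon>0$, it is NP-hard to approximate $RC_Q||\sum C_j$ within $\frac1{1-\ln2}-\varepsilon$.

*Proof.* Fix a positive integer $L$, and put $\delta=1/(2L+2)$. Define
$$W_\ell=\tfrac12+\ell\delta\quad(0\le\ell\le L),\qquad g_\ell=1-W_\ell\quad(1\le\ell\le L).$$
Then $g_\ell>0$, and
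$$W_{\ell-1}+g_\ell=1-\delta,\qquad W_L=1-\delta.\tag{5}$$

Machines and tasks have levels $0,\dots,L$. A level-$\ell$ machine has speed $v_\ell$, where $v_0=1$ and $v_\ell=v_{\ell-1}Kg_\ell/W_\ell$. A level-$\ell$ task has size $v_\ell W_\ell/K$. Such a task takes time $W_\ell/K$ on a level-$\ell$ machine. For $\ell\ge 1$, it takes time $g_\ell$ on a level-$(\ell-1)$ machine.

Take an instance of Lemma 10, and let $U$ be the set of jobs. We define a *level-$\ell$ block* for an array $A$ recursively.

- The block has $K$ new level-$\ell$ machines, one for each row of $A$.
- For each entry $a$ of a row, job $a$ gets a level-$\ell$ task. The machine of that row is the task's *home*.
- If $\ell=0$, each task is eligible only at its home.
- If $\ell\ge1$, each of the $K^2$ tasks gets a new level-$(\ell-1)$ block for the same array $A$, which we call its *child block*. The task is eligible at its home and on the $K$ level-$(\ell-1)$ machines of its child block.

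The instance consists of one level-$L$ block for every array, together with all of its descendants. Since $K$ and $L$ are constants, the instance has polynomial size. The tasks whose home is a given level-$\ell$ machine take total time $W_\ell$ there.

*No case.* Suppose a schedule completes all jobs that appear in some array $A$ strictly before time $1-\delta$. Then every task in the blocks for $A$ ends before $1-\delta$. We show by induction on $\ell$ that all level-$\ell$ tasks in these blocks run at home.

This is forced for $\ell=0$. If it holds for $\ell-1$, then every level-$(\ell-1)$ machine in these blocks already carries load $W_{\ell-1}$. By (5), adding a level-$\ell$ task would raise its load to $1-\delta$. So the level-$\ell$ tasks also run at home.

At level $L$ this gives machines of load $W_L=1-\delta$, which is a contradiction. Hence fewer than $\eta|U|$ jobs end before time $1-\delta$, and
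$$\frac{OPT}{|U|}\ge(1-\eta)(1-\delta).\tag{6}$$

*Yes case.* Draw a good labeling, and give each task the label of its job. A task of level $\ell\ge1$ and label $c<\infty$ is *sent down* if $\varphi(\theta_c)\ge g_\ell$. It then runs first on the machine of a late row of its child block. Each block is the child of at most one task, so no machine receives two such tasks. All other tasks run at home in non-decreasing order of label, after the sent-down task if there is one.

We claim that every task of label $c<\infty$ ends by time $\varphi(\theta_c)$. If it is sent down, it ends at time $g_\ell\le\varphi(\theta_c)$.

Otherwise it runs at home. Its row is balanced, so its machine receives no sent-down task, and it ends by time $\theta_cW_\ell$. It now suffices to show that $W_\ell\le1/(1+\theta_c)$.

- For $\ell=0$, this holds because $W_0=1/2$ and $\theta_c\le1$.
- For $\ell\ge1$, the task was not sent down, so $W_\ell=1-g_\ell<1-\varphi(\theta_c)=1/(1+\theta_c)$.

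This proves the claim. By (5), every task of label $\infty$ ends by time 1.

The function $\varphi$ is increasing and 1-Lipschitz on $[0,1]$. So $\varphi(\theta_c)\le\varphi(\theta)+2/k$ for all $\theta\in[(c-1)/k,\,c/k]$. Taking expectations over the labeling, we obtain
$$\frac{OPT}{|U|}\le\frac1k+\frac1k\sum_{c=1}^k\varphi(\theta_c)\le\int_0^1\varphi(\theta)\,d\theta+\frac3k=1-\ln2+\frac3k.\tag{7}$$

The ratio of (6) to (7) exceeds $1/(1-\ln2)-\varepsilon$ when the constants $L$, $k$ and $1/\eta$ are large enough. ∎

Combining Theorems 6, 7, 11 and 12 gives the main result.

**Theorem 13.** Assume $\mathrm P\ne\mathrm{NP}$. The infimum of the ratios achievable in polynomial time is exactly $3$ for $RC_P||\sum w_jC_j$, and exactly $1/(1-\ln2)$ for $RC_Q||\sum w_jC_j$.

## 6 Closing Remarks

Both thresholds come from the same two costs. A machine must process the volume of all tasks that are due by a given time, and it may also have to process one extra task. On identical machines, the extra task is bounded by the mean completion time of its job, and the result is $2+1$. With different speeds, it can be as long as the chosen quantile. Balancing the two costs over all quantiles then gives $1/(1-\ln 2)$. The reductions show that no polynomial-time algorithm avoids either cost unless $\mathrm P=\mathrm{NP}$.

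Several questions remain open.

1. **Unrelated machines.** We place the threshold between $3.258$ and $6.41$. A polynomial-time version of Lemma 4 for machine-dependent sizes would close the gap when release times are zero, since the proof of Theorem 6 uses uniform speeds nowhere else.
2. **Release times.** For uniform machines with release times, the threshold lies between $\rho_1$ and $\rho_2$.
3. **Few replicas.** In our reductions, each task is eligible on a constant number of machines, but this constant grows as $\varepsilon$ shrinks. We do not know the threshold when every task has only two or three replicas. With no replication, which is the model of [12], the threshold for uniform machines lies between $2$ and $\rho_1$.
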